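\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Skew}{\R^{d\times d}_{\rm skew}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title[A short proof of the piecewise Korn inequality]{A short proof of the piecewise Korn inequality in $GSBD$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedrich's piecewise Korn inequality states that a planar displacement of finite Griffith energy becomes an $SBV$ function, with gradient bounded in terms of the elastic strain, once suitable infinitesimal rigid motions are subtracted on a partition of controlled perimeter. We give a short proof of this theorem. It uses neither Whitney coverings, nor John domains, nor the topology of the plane, and it works in $GSBD^q$ for every $1<q<\infty$ and in every dimension $d\ge 2$. The main step is an application of the coarea formula to the logarithm of the distance from a rigid motion, which moves the boundary of a partition onto the jump set up to a small error.
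\end{abstract}

\maketitle

\section{Introduction}

In the variational theory of brittle fracture \cite{FM}, a displacement $u$ of a linearly elastic body $\Omega\subset\R^d$ is assigned the Griffith energy
\[
\int_\Omega |e(u)|^2\,dx+\Hd(J_u),
\]
where $e(u)$ is the symmetric part of $\nabla u$ and $J_u$ is the jump set. The natural domain of this functional is Dal Maso's space $GSBD^2(\Omega)$ \cite{DM}. The energy does not see the skew symmetric part of $\nabla u$, and Korn's inequality cannot recover it, because a fragment which has been broken off may be rotated at no cost.

Two kinds of substitutes are known. If the jump set is \emph{small}, then $u$ is close to a single infinitesimal rigid motion outside an exceptional set. This was shown for $u$ by Chambolle, Conti, and Francfort \cite{CCF}. For $\nabla u$ it is due to Friedrich \cite{Fr17} and to Conti, Focardi, and Iurlano \cite{CFI} in the plane, and to Cagnetti, Chambolle, and Scardia \cite{CCS} in general. For an \emph{arbitrary} jump set one needs a different rigid motion on each piece of a partition. The case $e(u)=0$ was settled by Chambolle, Giacomini, and Ponsiglione \cite{CGP}, and a compactness theorem modulo piecewise rigid motions is proved in \cite{CC}. The quantitative statement, which has no exceptional set, is Friedrich's \emph{piecewise Korn inequality} \cite[Theorem 2.1]{Fr18}. Together with its refinement in \cite{FS}, it has been applied to crack growth, homogenization, and regularity \cite{FS,FSS,FPS,FLS}.

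The proof in \cite{Fr18}, the only one we are aware of, is long and two-dimensional. It starts from the Korn inequality for small jump sets. The regions where the jump set is dense are joined by segments so as to obtain simply connected pieces, $u$ is smoothed on an associated Whitney covering, and the pieces are decomposed into John domains by means of \cite{FrJohn}. The exceptional set left by this construction is then removed by iterating it in each Whitney square.

The purpose of this paper is to replace all of these steps by a short argument, valid in every dimension. We also start from the inequality for small jump sets, in the form given in \cite{CCS}, and apply it only on uniform grids. Everything else is standard $BV$ theory.

Let us describe the strategy, assuming that the energy is of order one. We look for a piecewise constant skew symmetric field $A$ with a jump set of bounded measure such that
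\begin{equation}\label{eq:goal}
|\{|\nabla u-A|>\lambda\}|\le C\lambda^{-r}
\end{equation}
for all $\lambda\ge1$, where $r<2$ is given. For \emph{one} value of $\lambda$ such a field is easy to find. Moreover, fields found for different values of $\lambda$ can be combined by taking medians on the common refinement of their partitions. The difficulty is that each value of $\lambda$ contributes a new boundary of measure comparable to $\Hd(J_u)$, and these contributions are not summable.

We overcome this by moving the boundaries onto $J_u$, where they can be shared by all levels. Locally, $u$ is uniformly close to a piecewise rigid motion $\pi$. If $a$ is one of its rigid motions, then the variation of $\log(1+|\pi-a|)$ outside $J_u$ is bounded by the perimeter of the pieces, \emph{however large the rotations are}. The reason is that a nontrivial infinitesimal rotation vanishes only on a set of codimension at least two. By the coarea formula, one of the level sets of this logarithm between $0$ and $N$ has a boundary which lies in $J_u$ up to a part of measure $O(1/N)$. The price is a factor $e^N$ in the precision. As $r<2$, it suffices to consider a doubly exponential sequence of levels $\lambda_j$. We may therefore let $N$ grow like a power of $j$, which makes the costs summable and the factors $e^N$ negligible. The construction at one level needs an $L^1$ bound on the error, which is supplied by the higher levels, so we argue by downward induction.

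Several ingredients are borrowed. Rounding a function by the coarea formula goes back to \cite{Ambrosio,BDV}; see also \cite[Theorem 2.3]{Fr18}. The interpolation of local rotations by a partition of unity is familiar from \cite{FJM}, and medians, shifted grids, and logarithmic cut-offs are classical devices. From \cite{Fr18} we take the idea of paying for large constants on small sets by lowering the exponent, as well as the final compactness argument. Partitions whose boundaries lie almost entirely in $J_u$ were obtained by Friedrich and Solombrino \cite[Theorem 4.1]{FS} as a \emph{consequence} of the piecewise Korn inequality. What appears to be new is the direct construction of such partitions (Proposition \ref{prop:move}) and its use to prove the inequality (Proposition \ref{prop:all}).

The theorem is stated in Section \ref{sec:main}. Section \ref{sec:prep} lists the results we quote and proves three elementary lemmas. Section \ref{sec:one} establishes \eqref{eq:goal} for a single level, and Section \ref{sec:proof} contains the construction just described and concludes the proof.

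\section{Main result}\label{sec:main}

An \emph{infinitesimal rigid motion} is a map $a(x)=Sx+b$ with $S\in\Skew$ and $b\in\R^d$. A \emph{Caccioppoli partition} of $\Omega$ is a countable partition $(P_j)_j$ whose essential boundaries satisfy $\sum_j\Hd(\partial^*P_j)<\infty$.

\begin{theorem}\label{th:main}
Let $d\ge2$ and $1\le p<q<\infty$. There is $C=C(d,p,q)$ with the following property. Let $\Omega\subset\R^d$ be a bounded open set with Lipschitz boundary, let $u\in GSBD^q(\Omega)$, and put $L:=\Hd(J_u)+\Hd(\partial\Omega)$. Then there exist a Caccioppoli partition $(P_j)_j$ of $\Omega$ and infinitesimal rigid motions $(a_j)_j$ such that
\[
v:=u-\sum\nolimits_j a_j\chi_{P_j}\in SBV^p(\Omega;\R^d)\cap L^\infty(\Omega;\R^d)
\]
and
\begin{equation}\label{eq:main}
\begin{split}
(i)&\ \ \sum\nolimits_j\Hd(\partial^*P_j)\le CL,\\
(ii)&\ \ \|v\|_{L^\infty(\Omega)}\le C|\Omega|^{1-\frac1q}L^{-1}\|e(u)\|_{L^q(\Omega)},\\
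(iii)&\ \ \|\nabla v\|_{L^p(\Omega)}\le C|\Omega|^{\frac1p-\frac1q}\|e(u)\|_{L^q(\Omega)}.
\end{split}
\end{equation}
\end{theorem}

\begin{rem}
(i) The powers of $|\Omega|$ in \eqref{eq:main} are positive and $|\Omega|\le{\rm diam}(\Omega)^d$. For $d=q=2$ we thus obtain \cite[Theorem 2.1]{Fr18} in full: the constant in (i) depends only on $p$, and those in (ii) and (iii) only on $p$ and ${\rm diam}(\Omega)$.

(ii) The case $d=2$, $q\ne2$ is outlined in \cite[Remark 5.6]{Fr18}. To our knowledge, the case $d\ge3$ is new. As in \cite{Fr18}, the endpoint $p=q$ is not covered.
\end{rem}

\section{Preparations}\label{sec:prep}

Below, $c$ denotes constants depending only on $d$ and $q$, and $C$ denotes constants which may also depend on the other exponents. Matrices carry the Frobenius norm. Inclusions between jump sets and essential boundaries are understood up to $\Hd$-null sets.

\subsection{Function spaces}

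We refer to \cite{AFP} for $BV$, $SBV$, and sets of finite perimeter, and to \cite{DM} for $GSBD$. We write $[f]$ for the jump of $f$ across $J_f$. The spaces $SBV^q$ and $GSBD^q$ consist of the functions in $SBV$ and $GSBD$ with $\Hd(J_u)<\infty$ and with $\nabla u\in L^q$ or $e(u)\in L^q$, respectively. One has $SBV^q\subset GSBD^q$. If $\Omega$ is bounded and Lipschitz, then the extension by zero of $u\in GSBD^q(\Omega)$ is of class $GSBD^q$ on every cube, with jump set contained in $J_u\cup\partial\Omega$.

The only further fact about $GSBD$ that we need is the inequality for small jump sets.

\begin{theorem}[{\cite[Theorem 1.2]{CCS}}]\label{th:small}
Let $Q\subset\R^d$ be an open cube and $u\in GSBD^q(Q)$. There exist a set of finite perimeter $\omega\subset Q$ and $w\in W^{1,q}(Q;\R^d)$ such that $w=u$ a.e.\ in $Q\setminus\omega$ and
\[
\Hd(\partial^*\omega)\le c\,\Hd(J_u),\qquad \|e(w)\|_{L^q(Q)}\le c\|e(u)\|_{L^q(Q)}.
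\]
\end{theorem}

By scaling, $c$ does not depend on $Q$. The theorem extends the planar inequality of \cite{CFI,Fr17} on which \cite{Fr18} is built. It carries no information when $\Hd(J_u)$ is comparable to $\Hd(\partial Q)$ or larger, since then $\omega=Q$ is allowed.

At the very end we use two classical compactness results; see \cite[Theorems 4.7, 4.8, 4.19, and Remark 4.20]{AFP}.

\begin{theorem}\label{th:compact}
Let $\Omega$ be bounded, open, and Lipschitz, and let $1<p<\infty$.

(i) If $v_n\in SBV^p(\Omega;\R^d)$ and $\|v_n\|_\infty+\|\nabla v_n\|_{L^p}+\Hd(J_{v_n})$ is bounded, then along a subsequence $v_n\to v\in SBV^p(\Omega;\R^d)$ in $L^1$ and $\nabla v_n\rightharpoonup\nabla v$ weakly in $L^p$.

(ii) Let $(P^n_j)_j$ be Caccioppoli partitions of $\Omega$, ordered by decreasing volume, with $\sum_j\Hd(\partial^*P^n_j)$ bounded. Then there is a Caccioppoli partition $(P_j)_j$ of $\Omega$ such that, along a subsequence, $\chi_{P^n_j}\to\chi_{P_j}$ in $L^1$ for every $j$.
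\end{theorem}

\subsection{Step functions}

A \emph{step function} on an open set $U$ is a function $g\in BV(U;\R^m)$ with finitely many values. Its level sets $R_k$ satisfy $\sum_k\Hd(\partial^*R_k\cap U)=2\Hd(J_g)$. If $U$ is bounded and Lipschitz, the boundary of $U$ adds at most $\Hd(\partial U)$ to the sum of their perimeters. A \emph{skew field} is a compactly supported step function $A\colon\R^d\to\Skew$. We write $Ax$ for the function $x\mapsto A(x)x$.

\begin{lemma}[Rounding]\label{lem:round}
Let $f\in BV(U;\R^m)$ be bounded, let $\Gamma\subset\R^d$ be a Borel set, and let $\delta>0$. There is a step function $g$ on $U$ with $|f-g|\le\delta$, with $g=0$ on $\{f=0\}$, and with
\[
\Hd(J_g\setminus\Gamma)\le m^{3/2}\delta^{-1}|Df|(U\setminus\Gamma).
\]
\end{lemma}

\begin{proof}
Treating each component with $\delta/\sqrt m$ in place of $\delta$, we may assume $m=1$. For $\tau\in(0,1)$ let $g_\tau=\delta\lfloor f/\delta+\tau\rfloor$. Then $|f-g_\tau|\le\delta$, and $g_\tau=0$ on $\{f=0\}$. For a.e.\ $\tau$, the function $g_\tau$ is a step function which jumps only on the essential boundaries of the sets $\{f\ge\delta(k-\tau)\}$, $k\in\Z$. By the coarea formula \cite[Theorem 3.40]{AFP},
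\[
\int_0^1\sum_{k\in\Z}\Hd\big(\partial^*\{f\ge\delta(k-\tau)\}\cap U\setminus\Gamma\big)\,d\tau=\delta^{-1}|Df|(U\setminus\Gamma),
\]
and it remains to choose $\tau$ suitably.
\end{proof}

We apply this lemma also to $\Skew$-valued functions, using an orthonormal basis of $\Skew$. The next lemma combines several approximations of a function into one which is nearly as good as each of them.

\begin{lemma}[Selection]\label{lem:select}
Let $G\colon\R^d\to\R^{d\times d}$ be measurable and let $A_1,\dots,A_n$ be skew fields. There is a skew field $A$ with $J_A\subset\bigcup_iJ_{A_i}$ such that
\[
|\{|G-A|>3t\}|\le2\,|\{|G-A_i|>t\}|\qquad\text{for all $i$ and all $t>0$.}
\]
\end{lemma}

\begin{proof}
We choose a constant value of $A$ on each level set $P$ of $(A_1,\dots,A_n)$ with $|P|>0$, and prove the inequality inside $P$. If all $A_i$ vanish on $P$, take $A=0$. Otherwise $|P|<\infty$. Let $m_i$ be the least $t\ge0$ with $|P\cap\{|G-A_i|>t\}|\le|P|/2$, and put $A=A_k$ on $P$, where $m_k=\min_im_i$.

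Fix $i$ and $t$. There is nothing to prove if $|P\cap\{|G-A_i|>t\}|\ge|P|/2$. Otherwise $m_k\le m_i\le t$, so $|G-A_k|\le t$ on at least half of $P$, while $|G-A_i|\le t$ on more than half of $P$. Hence $|A_i-A_k|\le2t$ on $P$, and $P\cap\{|G-A|>3t\}\subset\{|G-A_i|>t\}$.
\end{proof}

\subsection{A property of infinitesimal rigid motions}

The following inequality of Hardy type fails for matrices of rank one. It is the place where we exploit skew symmetry to treat large jump sets.

\begin{lemma}\label{lem:hardy}
Let $a(x)=Sx+b$ be an infinitesimal rigid motion, let $R\subset\R^d$ be a bounded set of finite perimeter, and let $M>0$. Then
\[
\int_R\frac{|S|}{M+|a(x)|}\,dx\le\sqrt d\;\Hd(\partial^*R).
\]
\end{lemma}

\begin{proof}
Assume $S\ne0$. In suitable orthonormal coordinates $S$ is block diagonal, with first block $\left(\begin{smallmatrix}0&-\sigma\\ \sigma&0\end{smallmatrix}\right)$ and $\sigma\ge|S|/\sqrt d$. After a translation we have $|a(x)|\ge\sigma|x'|$, where $x'=(x_1,x_2,0,\dots,0)$. The vector field $\xi=x'(|x'|^2+\varepsilon^2)^{-1/2}$ satisfies $|\xi|\le1$ and ${\rm div}\,\xi\ge(|x'|^2+\varepsilon^2)^{-1/2}$. By the divergence theorem, and letting $\varepsilon\to0$, we get $\int_R|x'|^{-1}dx\le\Hd(\partial^*R)$.
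\end{proof}

\section{An estimate up to a small exceptional set}\label{sec:one}

In this section we prove \eqref{eq:goal} for one prescribed level. We first apply Theorem \ref{th:small} on a grid.

\begin{lemma}\label{lem:grid}
Let $u\colon\R^d\to\R^d$ have compact support and be of class $GSBD^q$ on every cube. For each $h>0$ there exist a set of finite perimeter $X_h$ and compactly supported functions $w_h\in W^{1,q}(\R^d;\R^d)$ and $F_h\in C^\infty(\R^d;\Skew)$ such that $u=w_h$ a.e.\ outside $X_h$ and
\begin{equation}\label{eq:grid}
\begin{split}
(i)&\ \ \Hd(\partial^*X_h)\le c\,\Hd(J_u),\qquad |X_h|\le ch\,\Hd(J_u),\\
(ii)&\ \ \|\nabla w_h-F_h\|_{L^q(\R^d\setminus X_h)}+h\|\nabla F_h\|_{L^q(\R^d\setminus X_h)}\le c\|e(u)\|_{L^q(\R^d)}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The cubes $Q=hz+(-h,h)^d$, $z\in\Z^d$, have bounded overlap and carry a partition of unity $\varphi_Q\in C^\infty_c(Q)$ with $|\nabla\varphi_Q|\le c/h$. Let $\omega_Q$ and $w_Q$ be given by Theorem \ref{th:small}. The classical Korn inequality provides $S_Q\in\Skew$ with
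\begin{equation}\label{eq:korn}
\|\nabla w_Q-S_Q\|_{L^q(Q)}\le c\|e(u)\|_{L^q(Q)}.
\end{equation}
If $u=0$ on $Q$, we take $\omega_Q=\emptyset$, $w_Q=0$, and $S_Q=0$. Define
\[
X_h=\bigcup\nolimits_Q\omega_Q,\qquad w_h=\sum\nolimits_Q\varphi_Qw_Q,\qquad F_h=\sum\nolimits_Q\varphi_QS_Q.
\]
The isoperimetric inequality gives $|\omega_Q|\le c|Q|^{1/d}\Hd(\partial^*\omega_Q)$, and (i) follows by summation. On $Q\setminus X_h$ we have $w_h=u=w_Q$, and therefore $\nabla w_h=\nabla w_Q$, almost everywhere. Since $\sum_Q\varphi_Q=1$, we obtain a.e.\ outside $X_h$
\[
\nabla w_h-F_h=\sum\nolimits_Q\varphi_Q(\nabla w_Q-S_Q),\qquad \partial_kF_h=\sum\nolimits_Q\partial_k\varphi_Q\,(S_Q-\nabla w_Q).
\]
Now (ii) follows from \eqref{eq:korn}.
\end{proof}

Given a bounded open Lipschitz set $\Omega$, we call $u$ \emph{regular} if $u\in SBV^q(\R^d;\R^d)\cap L^\infty$ and $u=0$ outside $\Omega$. Until Section \ref{sec:limit} we work with regular functions. Our constants will never depend on $\|u\|_\infty$ or $\|\nabla u\|_{L^q}$, and all estimates will be linear in a number $V$ such that
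\begin{equation}\label{eq:V}
|\Omega|+\Hd(\partial\Omega)+\Hd(J_u)+\int_\Omega|e(u)|^q\,dx\le V.
\end{equation}

\begin{proposition}\label{prop:one}
Let $1<s<q$ and let $u$ be regular with \eqref{eq:V}. For every $\mu\ge1$ there is a skew field $A$ such that
\[
\Hd(J_A)\le CV,\qquad |\{|\nabla u-A|>\mu\}|\le CV\mu^{-s}.
\]
\end{proposition}

\begin{proof}
Fix an integer $n=n(s,q)$ with $nq/(n+q)\ge s$, and define $\theta\in(0,1]$ by $\theta^{-1-n/q}=\mu$. Then $\theta^n\le\mu^{-s}$. We use Lemma \ref{lem:grid} on the $n$ scales $\theta,\dots,\theta^n$, each one in the set left over by its predecessors. Let $Y_0=\Omega$ and $Y_i=Y_{i-1}\cap X_{\theta^i}$, and put
\[
f=\sum\nolimits_{i=1}^nF_{\theta^i}\,\chi_{Y_{i-1}\setminus Y_i},\qquad \Gamma=\bigcup\nolimits_{i=0}^n\partial^*Y_i.
\]
By \eqref{eq:grid}(i) we have $|Y_i|\le c\theta^iV$ and $\Hd(\Gamma)\le CV$. The function $f$ is a bounded $SBV$ function with $J_f\subset\Gamma$. As $\nabla u=\nabla w_h$ a.e.\ outside $X_h$, estimate \eqref{eq:grid}(ii) and H\"older's inequality give
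\[
\int_{\R^d\setminus Y_n}|\nabla u-f|^q\,dx\le CV,\qquad
|Df|(\R^d\setminus\Gamma)\le C\sum_{i=1}^n\theta^{-i}V^{\frac1q}(\theta^{i-1}V)^{1-\frac1q}\le CV\mu.
\]
Lemma \ref{lem:round} with $\delta=\mu/2$ yields a skew field $A$ with $\Hd(J_A)\le CV$ and $|A-f|\le\mu/2$. By Chebyshev's inequality, $|\{|\nabla u-A|>\mu\}|\le|Y_n|+CV\mu^{-q}\le CV\mu^{-s}$.
\end{proof}

\section{Derivation of the piecewise Korn inequality}\label{sec:proof}

We first show how the jump set of a skew field can be moved onto $J_u$. We then obtain \eqref{eq:goal} for all levels at once, and finally remove the regularity assumption.

\subsection{Moving the boundary of a partition onto the jump set}

We write $t_+=\max\{t,0\}$.

\begin{proposition}\label{prop:move}
Let $u$ be regular, let $A$ be a skew field, and let $\ell,\mu,V>0$ satisfy
\begin{equation}\label{eq:hyp}
\Hd(J_u\cup J_A)+\frac1{\ell\mu}\int_{\R^d}(|\nabla u-A|-\mu)_+\,dx\le V.
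\end{equation}
Let $K\ge1$ and $\Lambda=\exp(2K^{2d})$. Then there is a skew field $B$ such that
\[
\Hd(J_B\setminus J_u)\le\frac{cV}K,\qquad |\{|B-A|>2\Lambda\mu\}|\le c\,\ell V.
\]
\end{proposition}

\begin{proof}
Replacing $u$, $A$, and $V$ by $u(\ell\,\cdot)/(\ell\mu)$, $A(\ell\,\cdot)/\mu$, and $\ell^{1-d}V$, we may assume $\ell=\mu=1$. For an open cube $D$ of side $2K$ put
\[
V_D=\Hd\big((J_u\cup J_A)\cap D\big)+\int_D(|\nabla u-A|-1)_+\,dx.
\]
In Steps I--III we construct a step function $B_D$ on $D$, whose values are $0$ or values of $A|_D$, such that
\begin{equation}\label{eq:local}
(i)\ \ \Hd(J_{B_D}\setminus J_u)\le\frac{cV_D}K,\qquad
(ii)\ \ \int_D\min\Big\{1,\frac{|B_D-A|}\Lambda\Big\}\,dx\le cV_D.
\end{equation}
In Step IV we glue these functions. Note that the relative isoperimetric inequality in $D$ implies, for $E\subset D$ with $|E|\le|D|/2$,
\begin{equation}\label{eq:iso}
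|E|\le c\,\Hd(\partial^*E\cap D)\qquad\text{if }\ |E|\le1\ \text{ or }\ \Hd(\partial^*E\cap D)\le1.
\end{equation}

\step{Step I (Cubes with $V_D\le1$):} Let $B_D$ be the constant value of $A$ on its largest level set in $D$. By \eqref{eq:iso} the other level sets have total volume at most $cV_D$, so \eqref{eq:local} holds. In the next two steps we assume $V_D>1$.

\step{Step II (A piecewise rigid approximation):} Let $M=2|D|$. The function $u-Ax$ is a bounded $SBV$ function on $D$, and its variation on $D\setminus(J_u\cup J_A)$ equals
\[
\int_D|\nabla u-A|\,dx\le|D|+V_D\le MV_D.
\]
Lemma \ref{lem:round} with $\delta=M$ and $\Gamma=J_u\cup J_A$ gives a step function $b$ on $D$ with $\Hd(J_b)\le cV_D$ such that $\pi:=Ax+b$ satisfies $|u-\pi|\le M$. In particular,
\begin{equation}\label{eq:soft}
|[\pi]|\le2M\qquad\Hd\text{-a.e.\ on }J_\pi\setminus J_u.
\end{equation}
Let $R_1,\dots,R_m$ be the level sets of $(A,b)$ in $D$. On $R_k$ we have $A=S_k$ and $\pi=a_k$, where $a_k(x)=S_kx+b_k$. Since $\Hd(\partial D)\le cK^{d-1}$ and $V_D>1$,
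\begin{equation}\label{eq:per}
\sum\nolimits_k\Hd(\partial^*R_k\cap D)\le cV_D,\qquad \sum\nolimits_k\Hd(\partial^*R_k)\le cK^{d-1}V_D.
\end{equation}
We number the sets so that $R_1,\dots,R_n$ are those of volume at least $1$. Then $n\le(2K)^d$, and \eqref{eq:iso} and \eqref{eq:per} give
\begin{equation}\label{eq:dust}
\sum\nolimits_{k>n}|R_k|\le cV_D.
\end{equation}

\step{Step III (Logarithmic level sets):} Fix $i\le n$. We apply Lemma \ref{lem:hardy} to $a_k-a_i$ on $R_k$ and sum over $k$. By \eqref{eq:per} this gives
\begin{equation}\label{eq:key}
\int_D\frac{|A-S_i|}{M+|\pi-a_i|}\,dx\le cK^{d-1}V_D.
\end{equation}
Consider the bounded $SBV$ function
\[
f_i=\log\Big(1+\frac{|\pi-a_i|}M\Big)
\]
on $D$, which vanishes on $R_i$. The integrand in \eqref{eq:key} bounds $|\nabla f_i|$. Moreover, $J_{f_i}\subset\bigcup_k\partial^*R_k$, and $|[f_i]|\le2$ outside $J_u$ by \eqref{eq:soft}. Hence
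\[
|Df_i|(D\setminus J_u)\le cK^{d-1}V_D.
\]
Round $f_i$ by Lemma \ref{lem:round} with $\delta=N:=K^{2d}$ and $\Gamma=J_u$, and let $E_i$ be the zero set of the resulting step function. Then
\begin{equation}\label{eq:E}
R_i\subset E_i\subset\{M+|\pi-a_i|\le Me^N\},\qquad \Hd(\partial^*E_i\cap D\setminus J_u)\le cK^{-d-1}V_D.
\end{equation}
Define $B_D=S_i$ on $E_i\setminus\bigcup_{k<i}E_k$ for $i\le n$, and $B_D=0$ on the rest of $D$. As $n\le(2K)^d$, the second part of \eqref{eq:E} yields \eqref{eq:local}(i). The first part and \eqref{eq:key} yield
\[
\int_{\bigcup_iE_i}|B_D-A|\,dx\le\sum_{i=1}^n\int_{E_i}|A-S_i|\,dx\le c\,nMe^NK^{d-1}V_D\le c\Lambda V_D,
\]
where we used $nMK^{d-1}\le cN^{3/2}\le ce^N$ and $\Lambda=e^{2N}$. The set $D\setminus\bigcup_iE_i$ is contained in $\bigcup_{k>n}R_k$. Thus \eqref{eq:local}(ii) follows from \eqref{eq:dust}.

\step{Step IV (Gluing):} For $z\in\Z^d$ let $D_z=Kz+(0,2K)^d$ and $B_z=B_{D_z}$. Only finitely many $B_z$ are nonzero, and $\sum_zV_{D_z}\le2^dV$. Given $y\in(0,K)^d$, define a skew field $f$ by
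\[
f=B_z\quad\text{on }\ y+Kz+(0,K)^d\subset D_z,
\]
and let $\Sigma$ be the union of the faces of these cubes. The face between the cubes with indices $z$ and $z+e_k$ lies in $D_z\cap D_{z+e_k}\cap\{x_k=y_k+K(z_k+1)\}$. For a.e.\ $y$, the traces of $f$ on it are $B_z$ and $B_{z+e_k}$, as $\Hd$-a.e.\ point of the face is a Lebesgue point of both. Averaging over $y$, we find by Fubini's theorem a $y$ for which
\begin{equation}\label{eq:faces}
\int_{\Sigma\cap J_f}\min\Big\{1,\frac{|[f]|}\Lambda\Big\}\,d\Hd
\le\frac1K\sum_{z,k}\int_{D_z\cap D_{z+e_k}}\min\Big\{1,\frac{|B_z-B_{z+e_k}|}\Lambda\Big\}\,dx\le\frac{cV}K.
\end{equation}
The last step follows from \eqref{eq:local}(ii) and the triangle inequality. Let
\[
\Gamma=J_u\cup\bigcup\nolimits_zJ_{B_z}\cup\{x\in\Sigma\cap J_f:\ |[f](x)|>\Lambda\}.
\]
By \eqref{eq:local}(i) and \eqref{eq:faces} we have $\Hd(\Gamma\setminus J_u)\le cV/K$ and $|Df|(\R^d\setminus\Gamma)\le c\Lambda V/K$. Lemma \ref{lem:round} with $\delta=\Lambda$ therefore gives a skew field $B$ with $|B-f|\le\Lambda$ and $\Hd(J_B\setminus J_u)\le cV/K$. Finally, $\{|B-A|>2\Lambda\}\subset\{|f-A|>\Lambda\}$, and this set has volume at most $cV$ by \eqref{eq:local}(ii).
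\end{proof}

\subsection{The estimate for regular configurations}

\begin{proposition}\label{prop:all}
Let $1\le p<q$ and let $u$ be regular with \eqref{eq:V}. There is a skew field $A$ such that
\[
\Hd(J_A)+\int_\Omega|\nabla u-A|^p\,dx\le CV.
\]
\end{proposition}

\begin{proof}
Fix $p<r<s<q$ and put $\beta=1+s-s/r$. Then $\beta<s$ and $\beta-r=(r-1)(s/r-1)>0$. We can thus choose $\gamma>1$ with
\begin{equation}\label{eq:exp}
\gamma r<\beta<s<q.
\end{equation}
Let $\lambda_j=\exp(\gamma^j)$, so that $\lambda_{j+1}=\lambda_j^\gamma$. We claim that there is $j_0\ge1$, depending only on $d$ and the exponents, such that for all $j\ge j_0$ one can find skew fields $A_j$, only finitely many of them nonzero, with
\begin{equation}\label{eq:ind}
\Hd(J_{A_j}\setminus J_u)\le Vj^{-2},\qquad |\{|\nabla u-A_j|>\lambda_j\}|\le V\lambda_j^{-\gamma r}.
\end{equation}

\step{Step I (Combining levels):} Suppose that such fields are given for all $j\ge k$. Let $A$ be obtained from Lemma \ref{lem:select}, with $G=\nabla u$, applied to a finite family which contains all of them. If $3\lambda_j\le t<3\lambda_{j+1}$ with $j\ge k$, then $|\{|\nabla u-A|>t\}|\le2V\lambda_j^{-\gamma r}=2V\lambda_{j+1}^{-r}$. Consequently,
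\begin{equation}\label{eq:tail}
|\{|\nabla u-A|>t\}|\le2\cdot3^rVt^{-r}\qquad\text{for all }t\ge3\lambda_k.
\end{equation}
Moreover, the set $J_u\cup\bigcup_{j\ge k}J_{A_j}$ has $\Hd$-measure at most $V+V\sum_jj^{-2}\le3V$.

Once the claim is known, we take $k=j_0$ and the family $(A_j)_{j\ge j_0}$. Then $\Hd(J_A)\le3V$, and \eqref{eq:tail} together with $p<r$ and $|\Omega|\le V$ gives $\int_\Omega|\nabla u-A|^p\,dx\le CV$. It remains to prove the claim.

\step{Step II (Downward induction):} Since $\nabla u\in L^q$ and $\gamma r<q$, Chebyshev's inequality shows that $A_j=0$ satisfies \eqref{eq:ind} for all $j$ beyond an index depending on $u$. Now let $j\ge j_0$ and assume that $A_i$ has been found for all $i>j$. Set
\[
K=j^3,\qquad \Lambda=\exp(2K^{2d}),\qquad \mu=\frac{\lambda_j}{3(1+2\Lambda)}.
\]
As $\log\Lambda$ is a polynomial in $j$ and $\log\lambda_j=\gamma^j$, we have
\begin{equation}\label{eq:asym}
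\log\mu/\log\lambda_j\to1\qquad\text{as }j\to\infty.
\end{equation}
Because $s/r>\gamma$, we may choose $j_0$ so large that $\mu\ge1$ and $T:=3\mu^{s/r}\ge3\lambda_{j+1}$.

Apply Lemma \ref{lem:select} to the family consisting of the fields $A_i$, $i>j$, and the field given by Proposition \ref{prop:one} for this $\mu$. By Step I, the resulting skew field $A$ satisfies \eqref{eq:tail} with $k=j+1$, as well as
\begin{equation}\label{eq:fresh}
\Hd(J_u\cup J_A)\le CV,\qquad |\{|\nabla u-A|>3\mu\}|\le CV\mu^{-s}.
\end{equation}
Using \eqref{eq:fresh} for $t\le T$ and \eqref{eq:tail} for $t>T$, we find
\[
\int_{\R^d}(|\nabla u-A|-3\mu)_+\,dx=\int_{3\mu}^\infty|\{|\nabla u-A|>t\}|\,dt\le CV\big(T\mu^{-s}+T^{1-r}\big)\le CV\mu^{1-\beta}.
\]
Hence \eqref{eq:hyp} holds with $\ell=\mu^{-\beta}$ and with $3\mu$ and $CV$ in place of $\mu$ and $V$. Let $A_j$ be the field $B$ from Proposition \ref{prop:move}. Since $\lambda_j=3\mu+6\Lambda\mu$ and $\beta<s$, that proposition and \eqref{eq:fresh} give
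\[
\Hd(J_{A_j}\setminus J_u)\le CVj^{-3},\qquad |\{|\nabla u-A_j|>\lambda_j\}|\le CV\mu^{-\beta}.
\]
Here $C$ is independent of $j$, $j_0$, and $u$, as the higher levels enter only through the bounds of Step I. By \eqref{eq:exp} and \eqref{eq:asym} we can fix $j_0$ so large that $Cj^{-3}\le j^{-2}$ and $C\mu^{-\beta}\le\lambda_j^{-\gamma r}$ for all $j\ge j_0$. This proves \eqref{eq:ind} for $j$.
\end{proof}

\subsection{Approximation and conclusion}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{th:main}]
By H\"older's inequality we may assume $p>1$. We extend $u$ by zero outside $\Omega$. The jump set of the extension has measure at most $L$.

\step{Step I (Regular approximations):} For $n\ge1$ let $X$ and $w$ be given by Lemma \ref{lem:grid} with $h=1/n$. Since $|w|\in W^{1,1}(\R^d)$, the coarea formula provides $t>0$ such that $\{|w|>t\}$ has perimeter at most $L$ and volume at most $1/n$. Let $Z_n=X\cup\{|w|>t\}$ and $u_n=u\chi_{\R^d\setminus Z_n}$. Then $u_n$ is the product of $\chi_{\R^d\setminus Z_n}$ and a bounded $W^{1,q}$ function, namely the componentwise truncation of $w$ at height $t$. Hence $u_n$ is regular, $J_{u_n}\subset\partial^*Z_n$, and $\nabla u_n=\chi_{\R^d\setminus Z_n}\nabla w$. As $F_h$ is skew symmetric, \eqref{eq:grid} shows that
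\[
u_n\to u\ \text{ in measure},\qquad \Hd(J_{u_n})\le cL,\qquad \|e(u_n)\|_{L^q}\le c\eta_n,
\]
where $\eta_n:=\|e(u)\|_{L^q(\Omega)}+1/n$.

\step{Step II (Partitions for the approximations):} Put $\rho=|\Omega|/L$ and $\kappa=\eta_n|\Omega|^{-1/q}$. The function $u_n(\rho\,\cdot)/(\rho\kappa)$ satisfies \eqref{eq:V} on $\rho^{-1}\Omega$ with $V=c\rho^{-d}|\Omega|$. Applying Proposition \ref{prop:all} and scaling back, we obtain a skew field $A^n$ with
\[
\Hd(J_{A^n})\le CL,\qquad \|\nabla u_n-A^n\|_{L^p(\Omega)}\le C|\Omega|^{\frac1p-\frac1q}\eta_n.
\]
In particular, $\|\nabla u_n-A^n\|_{L^1(\Omega)}\le C|\Omega|^{1-1/q}\eta_n$. Apply Lemma \ref{lem:round} to $u_n-A^nx$ on $\Omega$, with $\delta=|\Omega|^{1-1/q}\eta_n/L$ and $\Gamma=J_{u_n}\cup J_{A^n}$. We get a step function $b^n$ with $\Hd(J_{b^n})\le CL$. The level sets $(P^n_j)_j$ of $(A^n,b^n)$ form a finite partition of $\Omega$, on whose elements $A^nx+b^n$ coincides with infinitesimal rigid motions $a^n_j$. This partition and the function $v_n:=u_n-A^nx-b^n$ satisfy \eqref{eq:main} with $\eta_n$ in place of $\|e(u)\|_{L^q(\Omega)}$, and $\Hd(J_{v_n})\le CL$.

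\step{Step III (Passage to the limit):} Order each partition by decreasing volume, and complete it by empty sets. By Theorem \ref{th:compact}, along a subsequence $v_n\to v\in SBV^p(\Omega;\R^d)$ in $L^1$, $\nabla v_n\rightharpoonup\nabla v$ in $L^p$, and $\chi_{P^n_j}\to\chi_{P_j}$ in $L^1$ for a Caccioppoli partition $(P_j)_j$ of $\Omega$. The three estimates in \eqref{eq:main} follow by lower semicontinuity.

Finally, let $|P_j|>0$. Since $a^n_j=u_n-v_n$ on $P^n_j$, we have $a^n_j\to u-v$ in measure on $P_j$. The restrictions to $P_j$ of the infinitesimal rigid motions form a finite-dimensional space, which is therefore closed under convergence in measure. Thus $u-v$ coincides a.e.\ on $P_j$ with an infinitesimal rigid motion $a_j$. Taking $a_j=0$ if $|P_j|=0$, we obtain $v=u-\sum_ja_j\chi_{P_j}$.
\end{proof}

\end{document}
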